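\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\textnormal{\texttt{#1}}}
\DeclareMathOperator{\key}{key}

\title{Worst-Case Optimal Working-Set Heaps\\ and Dijkstra on Pointer Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heap maintains a set of keyed elements under \op{Push}, \op{DecreaseKey}, and \op{Pop}, which removes the minimum. It is a working-set heap if popping $x$ takes $O(1+\log\Gamma(x))$ time, where the age $\Gamma(x)$ counts the elements pushed since $x$. On a word RAM, this bound can be combined with amortized constant time for the other operations. On a pointer machine, the best known construction, by van der Hoog, Iacono, Rotenberg, and Rutschmann, spends amortized inverse-Ackermann time per \op{DecreaseKey}, and its authors ask whether this is necessary. We show that neither the overhead nor the amortization is necessary. We give a deterministic, linear-space pointer machine heap in which \op{Push}, \op{Peek}, and \op{DecreaseKey} take \emph{worst-case} constant time and \op{Pop} takes \emph{worst-case} $O(1+\log\Gamma(x))$ time. As a consequence, Dijkstra's algorithm is universally optimal for distance ordering on a pointer machine.
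\end{abstract}

\section{Introduction}

A heap stores elements with keys from an ordered universe. One can insert an element (\op{Push}), inspect or remove the smallest one (\op{Peek}, \op{Pop}), and lower the key of a given element (\op{DecreaseKey}). Binary heaps~\cite{Williams} perform each operation in $O(\log n)$ time on $n$ elements. The Fibonacci heaps of Fredman and Tarjan~\cite{FT} reduce the amortized cost of everything but removal to a constant, which lets Dijkstra's algorithm~\cite{Dijkstra} run in $O(m+n\log n)$ time on a graph with $n$ vertices and $m$ edges. The strict Fibonacci heaps of Brodal, Lagogiannis, and Tarjan~\cite{BLT} attain the same bounds in the worst case, using only pointers.

\paragraph{Adaptive bounds.}
Popping a recently pushed element can be much cheaper than $\log n$. Iacono~\cite{Iacono00} proved the first such \emph{working set} bound, for pairing heaps. Elmasry~\cite{Elmasry} obtained the stronger \emph{stack-like} bound, which counts only those newer elements that are still present at the time of the \op{Pop}. Elmasry, Farzan, and Iacono~\cite{EFI} and Rutschmann~\cite{Rutschmann} generalized it further. None of these results includes a fast \op{DecreaseKey}.

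Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT} gave the first working set heap with amortized constant-time \op{Push} and \op{DecreaseKey}. They proved that any such heap makes Dijkstra's algorithm universally optimal. Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} simplified the heap and the proof. Recently, Haeupler, Hlad\'ik, Rozho\v{n}, and Tarjan~\cite{HHRT} showed that the common working set bounds, other than the stack-like one, are equivalent in the amortized sense. They also built a stack-like heap with amortized constant-time \op{DecreaseKey}. Its \op{Push} takes amortized $O(\log^{*\cdots*}n)$ time, for any fixed number of stars.

\paragraph{Pointer machine data structures.}
The heaps of~\cite{HHRTT,HRR} obtain their constant bounds by manipulating machine words. The work closest to ours is that of van der Hoog, Iacono, Rotenberg, and Rutschmann~\cite{HIRR}, who do without such operations. Their pointer machine heap has worst-case bounds for \op{Peek} and \op{Pop}, amortized constant-time \op{Push}, and amortized $O(\alpha(n))$-time \op{DecreaseKey}, where $\alpha$ is the inverse-Ackermann function. They leave open whether this overhead is inherent to the model, as it is for union-find.

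\paragraph{Our results.}
We show that it is not. Our pointer machine heap supports \op{Push}, \op{Peek}, and \op{DecreaseKey} in constant time, and \op{Pop} and arbitrary deletions within the working set bound. Every bound is worst-case (Theorem~\ref{thm:main}). We are not aware of an earlier heap with these worst-case guarantees, even on a word RAM. The bound that we prove for \op{Pop} is Iacono's original one, which for each single operation is at least as strong as the bound in~\cite{HIRR}. In Section~\ref{sec:space} we also obtain linear space and cap the cost of \op{Pop} at $O(\log n)$.

Like~\cite{HIRR}, we do not support melding. We also do not obtain the stack-like bound, so our heap is incomparable to that of~\cite{HHRT}. Whether that bound is compatible with constant-time \op{Push} and \op{DecreaseKey} remains open.

Several ingredients have precedents. Buckets of doubly exponential size appear in~\cite{Iacono01,HHRTT}, and the division into buckets and an index structure follows~\cite{HIRR}. Representing an element by several nodes, some with outdated keys, is reminiscent of quake heaps~\cite{Chan} and hollow heaps~\cite{Hollow}. Our index keeps suffix minima, as in~\cite{HHRTT}, and discards dominated keys, as in priority queues with attrition~\cite{Sundar}. The main new steps are a way to locate a key among the suffix minima without searching (Section~\ref{sec:sweeper}) and a way to deamortize the resulting algorithm (Section~\ref{sec:schedule}).

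\section{Preliminaries}

\paragraph{Pointer machines.}
We work in the model of~\cite{HIRR}, which goes back to Tarjan~\cite{Tarjan}. Memory consists of nodes with $O(1)$ bits and $O(1)$ pointers each. In unit time, a program can allocate a node, read or write a field, test two pointers for equality, or compare two keys. Keys are data nodes that can only be compared. A key remains available for comparisons after its element has been decreased or removed. As usual, we assume that comparisons break ties between keys of different elements consistently. The size of a data structure is the number of nodes reachable from its root.

\paragraph{Heaps.}
A heap supports \op{MakeHeap}, \op{Push}$(x)$, \op{Peek}, \op{DecreaseKey}$(x,v)$, and \op{Delete}$(x)$. Each operation on a heap receives a pointer to that heap, and elements are passed by pointer. \op{Pop} is \op{Peek} followed by \op{Delete}.

\paragraph{Fibonacci heaps.}
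We use two pointer machine heaps as black boxes. A Fibonacci heap~\cite{FT} of size $n$ supports \op{Delete} in amortized $O(1+\log n)$ time and the other operations in amortized $O(1)$ time; its keys may repeat. A strict Fibonacci heap~\cite{BLT} has the same bounds in the worst case. We never meld either kind.

\paragraph{Integers and clocks.}
Each of our heaps owns a \emph{number line}: a doubly linked list of nodes $0,1,2,\dots$ that is extended on demand. An integer is a pointer into this list. Incrementing, decrementing, and testing equality take $O(1)$ time, and comparing $a$ with $b$ takes $O(1+\min\{a,b\})$ time. By repeated doubling, we can count to $2^b$ or $4^b$ in time proportional to the result. Extra fields in the nodes of the line give us a constant number of arrays indexed by integers.

Let $\nu(\tau)$ be the exponent of the largest power of two that divides $\tau$. A \emph{clock} returns $\nu(\tau)$ at its $\tau$-th tick. It thus returns $b$ exactly at the odd multiples of $2^b$, and each tick with a larger value is at least $2^b$ ticks away from all of these. Throughout the paper,
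\[
N_i := 2^{4^i}.
\]
A clock \emph{signals level $i$} when it returns $4^i$. This happens at tick $N_i$ and then every $2N_i$ ticks. Generating the sequence $\nu$ in constant time per term is classical~\cite{BER}; we include a proof for our model.

\begin{lemma}\label{lem:clock}
A clock can tick in worst-case $O(1)$ time. The number line can be extended in worst-case $O(1)$ time per node, such that the nodes $4^i$ and $N_i$ are tagged with $i$.
\end{lemma}

\begin{proof}
Store the maximal runs of ones in the binary expansion of $\tau-1$ on a stack, each as a pair of positions, with the lowest run on top. If the top run is $[0,h]$, remove it and let $b=h+1$. Otherwise let $b=0$. Then $b=\nu(\tau)$. Extend the top run to $b$ if it begins at $b+1$, and otherwise push $[b,b]$.

For the tags, tick a private clock whenever a node $p\ge1$ is appended. This clock only uses nodes below $p$. The number $p$ is a power of two exactly if the stack then consists of one run of length one. Every second power of two, starting with $1$, is the next $4^i$. A power of two $p$ equals $N_i$ exactly if $\nu(p)$ is tagged as $4^i$.
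\end{proof}

\paragraph{Working set heaps.}
We distinguish two measures of how recent an element is.

\begin{definition}
Let $x$ be in the heap. Its \emph{age} $\Gamma(x)$ is the number of elements pushed no earlier than $x$. Its \emph{working set size} $W(x)$ is the largest number of such elements that have been in the heap at the same time since $x$ was pushed.
\end{definition}

The age is the measure used in~\cite{HIRR}. The quantity $W(x)$ is due to Iacono~\cite{Iacono00} and is called the strong working set in~\cite{HHRT}. Clearly $1\le W(x)\le\Gamma(x)$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a deterministic pointer machine heap that supports
\begin{itemize}
\item \op{MakeHeap}, \op{Push}, \op{Peek}, and \op{DecreaseKey} in worst-case $O(1)$ time, and
\item \op{Pop} and \op{Delete} in worst-case $O(1+\log W(x))\subseteq O(1+\log\Gamma(x))$ time, where $x$ is the removed element.
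\end{itemize}
\end{restatable}

These bounds are optimal as functions of $W(x)$ or $\Gamma(x)$, because $n$ pushes followed by $n$ pops sort the keys.

For the application, let $G$ be a directed graph with $m$ edges and a source from which all vertices are reachable. Let $D$ be the number of vertex orders that arise as the order by distance from the source, for non-negative weights under which all distances are distinct. It is shown in~\cite{HHRTT} (see also~\cite{HRR}) that Dijkstra's algorithm takes $O(m+\log D)$ time with any heap that pops $x$ in $O(1+\log\Gamma(x))$ time and performs its other operations in $O(1)$ time. It is also shown there that, in the comparison-addition model, every algorithm for ordering the vertices by distance needs $\Omega(m+\log D)$ time on $G$ for some weights. Outside the heap, Dijkstra's algorithm only traverses incidence lists and adds and compares weights. This gives:

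\begin{corollary}\label{cor:dijkstra}
With the heap of Theorem~\ref{thm:main}, Dijkstra's algorithm runs in $O(m+\log D)$ time on a pointer machine that can add and compare weights. It is therefore universally optimal for distance ordering.
\end{corollary}

\section{A working set heap}\label{sec:heap}

Earlier constructions~\cite{HHRTT,HRR,HIRR} keep the elements in a short list of ordinary heaps, called buckets, whose capacity grows with the age of their contents. Buckets are melded as they get older. On a pointer machine, this causes two difficulties, and each costs inverse-Ackermann time in~\cite{HIRR}:
\begin{enumerate}
\item \op{DecreaseKey} has to find the bucket that now contains the element.
\item The minimum over all buckets has to be maintained, such that a decrease in any bucket is cheap and a deletion from a small bucket is cheap too.
\end{enumerate}

We avoid the first difficulty by never melding. When a bucket gets old, we close it and copy only its minimum to the next level. Every copy can then keep a direct pointer to its bucket. If a \op{DecreaseKey} creates a new minimum in a closed bucket, we copy that element to an \emph{open} bucket one level higher, so that the update does not cascade. The second difficulty is the harder one, and we isolate it in an index structure.

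\subsection{The pointer machine implementation}

A \emph{token} $z$ consists of an integer \emph{label} $\ell(z)\ge0$, a key, and a pointer to an element. Tokens never change. Section~\ref{sec:index} proves the following.

\begin{theorem}[Index structure]\label{thm:index}
A pointer machine can maintain an initially empty set of tokens under these operations:
\begin{itemize}
\item \op{Add}$(z)$ inserts a token, in worst-case $O(1)$ time.
\item \op{Min} returns a token of minimum key, in worst-case $O(1)$ time.
\item \op{Purge}$(j)$ removes all tokens with label at most $j$, in worst-case $O(4^j)$ time.
\end{itemize}
\end{theorem}

The heap consists of the index, two clocks (the \emph{push clock} and the \emph{overflow clock}), and levels $0,1,2,\dots$. A level is created when it is first used and is regarded as empty until then.

\paragraph{Cohorts.}
Cohorts record how recent the elements are and do not involve keys. Level $i$ has two \emph{open} cohorts, a young one $Y_i$ and an old one $Z_i$. All its other cohorts are \emph{closed}. Every element has a parent cohort on level $0$, and every closed cohort on level $i$ has a parent cohort on level $i+1$. Open cohorts have no parent. We write $C_i(x)$ for the ancestor of $x$ on level $i$, if it exists.

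The \emph{members} of a cohort are its descendants that are currently in the heap. A cohort $C$ stores the number $c(C)$ of its children that are or have members. Using the tags of Lemma~\ref{lem:clock}, a cohort on level $i$ also maintains a bit that says whether $c(C)\ge N_i$.

A newly pushed element becomes a child of $Y_0$, and then the push clock ticks. If it signals level $i$ and $c(Y_i)\ge N_i$, we \emph{rotate} level $i$. That is, $Z_i$ is closed and becomes a child of $Y_{i+1}$, the cohort $Y_i$ takes the role of $Z_i$, and a new empty cohort takes the role of $Y_i$. When $x$ is deleted, we decrement $c(C_0(x))$, and whenever the count of a closed cohort reaches zero we decrement the count of its parent.

\begin{lemma}\label{lem:cohort}
A cohort on level $i$ has $2^{O(4^i)}$ members. If $C_i(x)$ is closed, then $W(x)>N_i$.
\end{lemma}

\begin{proof}
Only the counts of young cohorts increase, each by at most one per \op{Push}. After every signal for level $i$ we have $c(Y_i)<N_i$, and these signals are $2N_i$ pushes apart. So all counts on level $i$ are at most $3N_i$, and a cohort on level $i$ has at most $\prod_{k\le i}3N_k=2^{O(4^i)}$ members.

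The cohorts $Y_0,Z_0,Y_1,Z_1,\dots$ partition the heap in order from newest to oldest, since pushes and rotations preserve this order. When $C_i(x)=Z_i$ was closed, $Y_i$ had at least $N_i$ members, and all of them were pushed after $x$.
\end{proof}

\paragraph{Buckets and copies.}
A \emph{bucket} is a strict Fibonacci heap that belongs to a level and is either open or closed. Each cohort has its own bucket, which is closed together with the cohort. In addition, level $i$ has one open \emph{overflow bucket} $O_i$, which is regularly closed and replaced by an empty one. Each level thus has three open buckets.

An element $x$ has a \emph{height} $h(x)$, which never decreases, and one \emph{copy} in a bucket on each of the levels $0,\dots,h(x)$. The copy on level $h(x)$ is its \emph{top copy}. The element stores its height, its list of copies, and pointers to $C_0(x)$ and $C_{h(x)}(x)$. A copy points to its element and its bucket. We maintain three invariants:
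\begin{itemize}
\item The \emph{copy invariant}. The copy of $x$ on level $i$ lies in the bucket of $C_i(x)$, or else it lies in an overflow bucket and $C_i(x)$ is closed. The top copy has key $\key(x)$. All other copies have keys at least $\key(x)$ and lie in closed buckets.
\item The \emph{cover invariant}. In every nonempty closed bucket, some copy of minimum key is not a top copy.
\item The \emph{token invariant}. For every nonempty open bucket on level $i$, the index has a token with label $i$ whose key is at most the minimum of the bucket. Every token $z$ in the index points to an element $x$ in the heap with $h(x)\ge\ell(z)$ and $\key(x)\le\key(z)$.
\end{itemize}
By the copy invariant, if the copy of $x$ on level $i$ lies in a closed bucket, then $C_i(x)$ is closed. To \emph{announce} $x$ means to \op{Add} a token with label $h(x)$ and key $\key(x)$ that points to $x$.

Two subroutines restore the cover invariant. Both take worst-case $O(1)$ time.

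\begin{description}
\item[\op{Promote}$(B)$:] If $B$ is open or empty, or if its minimum is not a top copy, do nothing. Otherwise, the minimum is the top copy of an element $y$, say on level $i$. Then $C_i(y)$ is closed, so its parent $C_{i+1}(y)$ exists. Set $h(y)=i+1$ and create a new top copy of $y$. Push it onto the bucket of $C_{i+1}(y)$ if that cohort is open, and onto $O_{i+1}$ otherwise. Announce $y$.
\item[\op{Repair}$(B)$:] Call \op{Promote}$(B)$ and tick the overflow clock. If it signals level $i$, close $O_i$, replace it by an empty bucket, and call \op{Promote} on the bucket just closed.
\end{description}

\op{Promote}$(B)$ establishes the cover invariant for $B$. It cannot break that invariant elsewhere, because it inserts only into an open bucket. Both subroutines preserve the other two invariants. \op{MakeHeap} creates the empty structure, and the remaining operations are as follows.

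\begin{description}
\item[\op{Push}$(x)$:] Set $h(x)=0$, push a copy of $x$ onto the bucket of $Y_0$, and announce $x$. Update the cohorts as described above. If this closes a cohort, call \op{Repair} on its bucket.
\item[\op{DecreaseKey}$(x,v)$:] Set $\key(x)=v$ and decrease the top copy of $x$ to $v$ in its bucket $B$. If $B$ is open, announce $x$. Otherwise call \op{Repair}$(B)$.
\item[\op{Peek}:] Return the element to which the token \op{Min} points.
\item[\op{Delete}$(x)$:] Let $h=h(x)$. Update the cohort counts. Delete all copies of $x$, and then call \op{Repair} on each of the $h+1$ buckets that contained one. Call \op{Purge}$(h)$. Finally, for each nonempty open bucket on the levels $0,\dots,h$, announce the element of its minimum copy.
\end{description}

\paragraph{Correctness.}
The copy invariant holds by construction. Every bucket that is closed, or is changed while closed, is afterwards passed to \op{Promote}. This maintains the cover invariant. Every insertion or decrease in an open bucket is announced, so \op{Push} and \op{DecreaseKey} maintain the token invariant. In \op{Delete}$(x)$, all tokens that point to $x$ have label at most $h$ and are purged. Open buckets on levels above $h$ keep their tokens. Those on levels up to $h$ contain only top copies, so the final announcements give them new tokens with the right labels.

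For \op{Peek}, let $y$ have maximum height among the elements of minimum key. If its top copy were in a closed bucket, the cover invariant would give an element of greater height and no greater key. So the top copy is in an open bucket, and the index has a token with key at most $\key(y)$. By the token invariant, \op{Min} points to an element of the heap whose key is at most $\key(y)$.

\paragraph{Running time.}
All operations other than \op{Delete} and \op{Pop} consist of $O(1)$ calls that take worst-case constant time. For \op{Delete}, we first bound the bucket sizes. The bucket of a cohort holds only copies of its members. An overflow bucket on level $i$ is open during at most $2N_i+1$ calls of \op{Repair}. Each call creates at most two copies, and no copy enters an overflow bucket in any other way. By Lemma~\ref{lem:cohort}, every bucket on level $i$ therefore has size $2^{O(4^i)}$.

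Deleting the copies of $x$ thus takes $\sum_{i\le h}O(4^i)=O(4^h)$ time. The repairs, the purge, and the announcements also take $O(4^h)$ time. If $h\ge1$, then $C_{h-1}(x)$ is closed, so $W(x)>N_{h-1}$ and $4^h<4\log_2W(x)$. The update of the counts visits closed ancestors of $x$ and at most one open cohort. By Lemma~\ref{lem:cohort}, there are $O(1+\log W(x))$ of these. Subject to Theorem~\ref{thm:index}, we have proven:

\mainthm*

\section{A constant-time index structure}\label{sec:index}

The index keeps a \emph{register} $P_t$ for each $t\ge0$, which is meant to hold the smallest token with label greater than $t$. A new token may concern many registers, so we cannot update them all at once. However, $P_t$ is only read by \op{Purge}$(t)$, which can afford to wait $O(4^t)$ steps for it to become correct.

We therefore work in \emph{rounds} $1,2,\dots$. Round $\tau$ appends to a doubly linked \emph{log} at most one token, followed by a \emph{checkpoint} with label $\nu(\tau)$. Tokens and checkpoints are the \emph{entries} of the log. Registers are initially empty, which counts as key $+\infty$. A token $z$ with $\ell(z)>t$ may be \emph{offered} to $P_t$. The offer sets $P_t:=z$ if $z$ has not been purged and $\key(z)<\key(P_t)$.

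An offer takes $O(1)$ time. To test whether a token is purged, we give each label a \emph{stamp} node. A token remembers the stamp that its label had when it was added, and it is purged exactly if that stamp has since been replaced.

\begin{definition}\label{def:deliver}
Let $y$ be a token logged in round $q$, and let $t<\ell(y)$. We say that $y$ is \emph{delivered} to $P_t$ when, in round $q$ or later, a token $z$ is offered to $P_t$ such that $\key(z)\le\key(y)$ and $z$ was logged after round $q-2^{\ell(z)+2}$.
\end{definition}

In particular, offering $y$ itself delivers $y$. The last condition in the definition prevents a long-purged token from standing in for $y$.

\begin{lemma}\label{lem:deliver}
There is a procedure that takes worst-case $O(1)$ time per round, changes registers only through offers, and delivers every token $y$ logged in round $q$ to every $P_t$ with $t<\ell(y)$ by the end of round $q+6\cdot4^t$.
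\end{lemma}

\paragraph{Lemma~\ref{lem:deliver} implies Theorem~\ref{thm:index}.}
We keep a pointer to a minimum token and implement the operations as follows.
\begin{itemize}
\item \op{Add}$(z)$ updates the pointer with one comparison and runs one round that logs $z$.
\item \op{Min} returns the pointer.
\item \op{Purge}$(j)$ replaces the stamps of the labels $0,\dots,j$ and runs $6\cdot4^j$ rounds without tokens. It then copies $P_j$ into the pointer and into $P_0,\dots,P_{j-1}$.
\end{itemize}
The time bounds are immediate. We show by induction over the purges that, after the rounds of a \op{Purge}$(j)$, the register $P_j$ holds a minimum remaining token, or is empty if none remains.

Let $\Pi$ be the latest earlier call \op{Purge}$(j')$ with $j'>j$. If there is none, let $\Pi$ be the initialization. Since the end of $\Pi$, no token with label greater than $j$ has been purged, and $P_j$ has changed only through offers. Hence its key has not increased, and it is empty or holds a remaining token. Let $y$ be any remaining token, so that $\ell(y)>j$. We show that $\key(P_j)\le\key(y)$.

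If $y$ was added before $\Pi$, this held at the end of $\Pi$ by induction. Otherwise, $y$ was logged in a round $q$ after $\Pi$. By Lemma~\ref{lem:deliver}, it has by now been delivered to $P_j$ through some token $z$. It suffices to show that $z$ has not been purged. A call \op{Purge}$(j'')$ that removed $z$ has $j''\ge\ell(z)>j$, so it is $\Pi$ or precedes $\Pi$. Its $6\cdot4^{j''}\ge2^{\ell(z)+2}$ rounds then lie strictly between the round of $z$ and round $q$. This contradicts Definition~\ref{def:deliver}, and Theorem~\ref{thm:index} follows.

\subsection{Proving Lemma~\ref{lem:deliver}}\label{sec:schedule}

We derive Lemma~\ref{lem:deliver} from an amortized version. A \emph{sweeper} is a program that is given a \emph{start} round $s$ and processes the rounds $s,s+1,\dots$ of the log in order. It keeps a private \emph{record} for each label that it has met. We assume for now that, on reaching an entry, it can \emph{look up} its record for that label, or create a new one, in $O(1)$ time. Its execution is divided into constant-time \emph{steps}, between which it may be suspended. An offer, a lookup, and an extension of the number line each happen within a single step.

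\begin{lemma}\label{lem:sweeper}
There is a sweeper that processes its first $L$ rounds in $O(L)$ steps, for every $L\ge1$, and has the following properties for each token $y$ logged in a round $q$ and each $t<\ell(y)$.
\begin{enumerate}
\item If $q\ge s$, it has delivered $y$ to $P_t$ once it has processed round $q+2^{t+2}-1$.
\item If $s-2^{t+2}\le q<s$, it has delivered $y$ to $P_t$ once it has processed $4^t$ rounds.
\end{enumerate}
\end{lemma}

A single sweeper running at constant speed can stall on an expensive round and miss the deadlines of small registers. A fresh sweeper cannot stall for long, because its total work is linear in the number of rounds it has seen. So whenever a sweeper stalls, we start a fresh one to cover for it until it has caught up.

\paragraph{The schedule.}
We keep a stack of sweepers. A sweeper is \emph{behind} if it has not finished all logged rounds from its start on. We count the removal of a sweeper from the stack as one of its steps. Fix an integer $a$ such that a sweeper that is on the stack during $A$ rounds executes at most $aA$ steps.

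In round $\tau$, we first append the new entries. If $\tau=1$, or if the top sweeper was behind at the end of round $\tau-1$, we push a new sweeper with start $\tau$. We then do the following $4a$ times:
\begin{itemize}
\item If the top sweeper is behind, execute one of its steps.
\item Otherwise, if there is a sweeper directly below it and that one is behind, execute one of its steps.
\item Otherwise, remove the top sweeper, unless it is the only one.
\end{itemize}
A round takes $O(1)$ time. The schedule has the following two properties.

\begin{lemma}\label{lem:schedule}
Let $S$ be a sweeper that is on the stack at the end of round $T$, and let $s$ be its start.
\begin{enumerate}
\item If $S$ is on top, it has processed all its rounds up to $T-1$. If the sweeper directly above it has start $s'$, then $S$ has processed all its rounds up to $s'-2$.
\item $S$ has processed at least $(T-s+1)/2$ rounds.
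\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S$ is on top. Then either it was pushed in round $T$, or it was not behind at the end of round $T-1$, or the sweeper above it was removed in round $T$. The last case requires that $S$ is not behind. This proves the first half of (1). The second half follows because $S$ was on top at the end of round $s'-1$.

For (2), consider the execution up to the end of round $T$ and any sweeper $R$ created in it. Let $A$ be the number of rounds during which $R$ was on the stack. Let $X$ be the number of steps executed by $R$ and by all sweepers that were ever above it. Call a round \emph{busy} if at its end $R$ is on the stack and is behind or not on top, and let $B$ be the number of busy rounds. We claim that
\[
B\le A/2\qquad\text{and}\qquad X\le2aA .
\]
Assume by induction that the claim holds for all sweepers that were directly above $R$.

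While $R$ is on the stack, an iteration is idle or spent below $R$ only if $R$ is on top and not behind. Such a round is not busy, since no entries or sweepers are added in the middle of a round. So all $4a$ iterations of a busy round count towards $X$, and $4aB\le X$.

If a sweeper was directly above $R$ during the rounds $s',\dots,e'$, then the rounds $s'-1,\dots,e'-1$ are busy. These ranges are disjoint for different sweepers, so their lengths sum to at most $B$. By induction, $X\le aA+2aB$. The two inequalities give $B\le A/2$, and then $X\le2aA$.

For $R=S$ we have $A=T-s+1$, and at least $A/2$ of these rounds are not busy. At the end of the last such round, $S$ was not behind, so it had processed at least $A/2$ rounds.
\end{proof}

\paragraph{Meeting the deadlines.}
Let $y$ be logged in round $q$, let $t<\ell(y)$, and let $T=q+6\cdot4^t$. At the end of round $T$, let $S$ be the highest sweeper on the stack whose start $s$ is at most $q+2^{t+2}$. It exists because the bottom sweeper has start $1$.

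Suppose that $s\le q$. Any sweeper above $S$ starts after round $q+2^{t+2}$, so by Lemma~\ref{lem:schedule}(1), $S$ has processed round $q+2^{t+2}-1$. It has thus delivered $y$ by Lemma~\ref{lem:sweeper}(1). Suppose instead that $s>q$. Then $T-s\ge6\cdot4^t-2^{t+2}\ge2\cdot4^t$, so by Lemma~\ref{lem:schedule}(2), $S$ has processed at least $4^t$ rounds. It has thus delivered $y$ by Lemma~\ref{lem:sweeper}(2).

\paragraph{Implementing lookups.}
Many sweepers may hold a record for the same label, so we cannot store the records on the number line. We store them in the log instead. Each entry $e$ points to the previous entry $e^-$ with the same label. This pointer is set in $O(1)$ time by remembering the latest entry of each label. Each entry also has two \emph{slots}, and a sweeper at position $d$ from the bottom of the stack uses slot $d\bmod2$.

When a sweeper $S$ reaches $e$, it inspects its slot in $e^-$. If the slot names $S$, then $S$ takes the record stored there. Otherwise, or if $e^-$ does not exist, it creates a new record. It then writes its own name and the record into its slot in $e$.

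This is correct if no other sweeper overwrites a slot written by $S$ while $S$ is on the stack. Only the top two sweepers ever run. So another sweeper that uses the same slot and runs while $S$ is on the stack is at least two positions above $S$. It was not on the stack when $S$ wrote the slot, since $S$ was then among the top two. It therefore starts in a later round than the entry in question, and never writes to that entry. This completes the proof of Lemma~\ref{lem:deliver} from Lemma~\ref{lem:sweeper}.

\subsection{Proving Lemma~\ref{lem:sweeper}}\label{sec:sweeper}

Say that a token $z$ \emph{dominates} $y$ if $\ell(z)\ge\ell(y)$ and $\key(z)\le\key(y)$. The undominated tokens have keys that increase with their labels. Keeping them in a list would make it easy to serve the registers, but inserting a token would require a search for its position. We instead keep a coarser list of \emph{intervals} of labels, and let every label point directly to its interval. Merging an interval that ends at $c$ into its right neighbor then takes $O(c+1)$ time. We can afford this because a boundary at $c$ is created only about once in $2^c$ rounds.

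\paragraph{Checkpoints.}
The sweeper has \emph{registered} the labels $0,\dots,r$, where initially $r=-1$. Their records are marked and linked in order. It \emph{performs} a checkpoint with label $b$ if $b\le r+1$, and otherwise it ignores the checkpoint after the lookup. Performing checkpoint $r+1$ registers that label. We need two facts.
\begin{itemize}
\item[(C1)] In any $2^{b+2}$ consecutive rounds that it processes, the sweeper performs a checkpoint $b$.
\item[(C2)] In its first $L$ rounds, the sweeper performs at most $L/2^{b-1}$ checkpoints $b$.
\end{itemize}
Checkpoint $i$ recurs every $2^{i+1}$ rounds. So $b$ is registered within the first $\sum_{i\le b}2^{i+1}<2^{b+2}$ rounds, and from then on every checkpoint $b$ is performed. This gives (C1). For $b\ge1$, the first performed checkpoint $b$ comes after a performed checkpoint $b-1$, and hence at least $2^{b-1}$ rounds after the start. This gives (C2), which is trivial for $b=0$.

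\paragraph{Groups.}
The sweeper partitions the non-negative integers into finitely many intervals, called \emph{groups}, which it keeps in a doubly linked list. Initially there is one group. The last group contains all unregistered labels, and the record of each registered label points to its group. So the group of an entry is found in $O(1)$ time. If $c$ is the largest label of a group, we say that there is a \emph{cut} at $c$.

Each group $G$ has a Fibonacci heap that \emph{stores} at most one token for each label in $G$. We call $G$ \emph{empty} if this heap is empty, and otherwise write $\min G$ for its smallest key. We maintain two invariants:
\begin{itemize}
\item[(G1)] No two adjacent groups are empty.
\item[(G2)] The minima of the nonempty groups increase from left to right.
\end{itemize}
By (G1), the nearest nonempty groups $G^-$ and $G^+$ to the left and right of a group $G$ are found in $O(1)$ time, if they exist. By (G2), so is the smallest stored token.

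To \emph{clear} a group, we replace its heap by a new empty one in $O(1)$ time. The record of a label points to its heap node and to the heap in which that node was created. The node counts as stored only if this is still the heap of the label's group. To restore (G1), we \emph{merge} an empty group into its empty right neighbor, by scanning the registered records and redirecting those of the left group. Removing the cut at $c$ in this way takes $O(c+1)$ time.

\begin{description}
\item[Processing a token $z$.] Let $G$ be the group of $\ell(z)$.
\begin{enumerate}
\item If $G^+$ exists and $\min G^+\le\key(z)$, discard $z$ and stop.
\item If no token with label $\ell(z)$ is stored, push $z$ onto the heap of $G$. Otherwise keep the smaller of the two tokens, using \op{DecreaseKey} if this is $z$.
\item While $G^-$ exists and $\min G^-\ge\min G$, clear $G^-$ and restore (G1) by at most two merges.
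\end{enumerate}
\item[Performing a checkpoint $b$.] If $b=r+1$, first register $b$; it belongs to the last group.
\begin{enumerate}
\item For each $i\le b$, if a token with label $i$ is stored, delete it and offer it to $P_0,\dots,P_{i-1}$.
\item Let $G$ be the group of $b+1$. Move the labels $0,\dots,b$ into one new empty group, which replaces all groups to the left of $G$. The group $G$ keeps its heap and its labels above $b$.
\item If $G$ is nonempty, $G^+$ exists, and $\min G\ge\min G^+$, clear $G$. In any case, restore (G1) by at most two merges.
\item If any token is stored, offer the smallest one to $P_b$.
\end{enumerate}
\item[Looking back.] At the end of its $4^t$-th round, for each $t\ge0$, the sweeper scans the $2^{t+2}$ rounds before $s$, or as many as exist. It offers every token among them with label greater than $t$ to $P_t$. This scan makes no lookups.
\end{description}
Both invariants are preserved. For a checkpoint, note that $G$ is the only remaining group whose minimum can have changed in step~1, and that step~3 deals with it.

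\paragraph{Correctness.}
Looking back gives property (2) of Lemma~\ref{lem:sweeper}. For property (1), let $y$ be logged in round $q\ge s$ and let $t<\ell(y)$. Right after $y$ is processed, it is dominated by a stored token, possibly itself. Whenever a token is dropped, other than in step~1 of a checkpoint, it is dominated by a token that remains stored. Indeed, either it loses against a token with the same label, or its key is at least the minimum of a group further right. Since domination is transitive, $y$ remains dominated by a stored token until some token that dominates it is deleted in step~1 of a checkpoint. That token is then offered to $P_t$.

By (C1), a checkpoint $t$ is performed in one of the rounds $q,\dots,q+2^{t+2}-1$. If no token that dominates $y$ has been deleted by the end of its step~1, then its step~4 offers to $P_t$ a token with key at most $\key(y)$.

In both cases, the offered token $z$ was stored at some moment after $y$ was reached. By (C1), a token with label $i$ that is logged in round $p$ is no longer stored after round $p+2^{i+2}-1$. So $z$ was logged after round $q-2^{\ell(z)+2}$, and $y$ has been delivered.

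\paragraph{Running time.}
We first show that a group $G$ with smallest label $i$ stores at most $2^{i+2}$ tokens. Consider the moment when $G$ last became nonempty. Nonempty groups are not merged, so $G$ has contained $i$ ever since. No checkpoint $i$ has been completed since then, as it would have moved $i$ into a new group. By (C1), the tokens of $G$ come from at most $2^{i+2}$ rounds.

A checkpoint $b$ deletes at most $b+1$ tokens, all from groups whose smallest label is at most $b$. Each deletion thus takes amortized $O(b+1)$ time. Apart from merges, the checkpoint takes amortized $O((b+1)^2)$ time. It creates at most one cut, at $b$, and we charge it an additional $O(b+1)$ for the merge that may later remove this cut. Cuts arise in no other way, so this pays for all merges.

Processing a token takes amortized $O(1)$ time, plus $O(1)$ for each group that it clears. We charge the latter to the token that made the group nonempty. The look-back for $t$ takes $O((t+1)2^t)$ time, since comparing a label with $t$ takes $O(t+1)$ time. By (C2), the first $L$ rounds take a total time of
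\[
O\Bigl(L+\sum_{b\ge0}\frac{L}{2^{b-1}}\,(b+1)^2+\sum_{t:\,4^t\le L}(t+1)2^t\Bigr)=O(L).
\]
This proves Lemma~\ref{lem:sweeper}, and with it Lemma~\ref{lem:deliver}, Theorem~\ref{thm:index}, and Theorem~\ref{thm:main}.

\section{Linear space and a size-aware Pop operation}\label{sec:space}

The heap of Theorem~\ref{thm:main} accumulates old copies and log entries, so its size is bounded only by the total time spent on it. Moreover, $W(x)$ can exceed the current number $n$ of elements. Global rebuilding~\cite{Overmars} removes both drawbacks, provided that we rebuild in the order of insertion and at a pace proportional to the time spent.

We keep the elements in a doubly linked list in the order in which they were pushed. We also keep two heaps from Theorem~\ref{thm:main}. The \emph{main} heap contains all elements and answers \op{Peek}. The \emph{shadow} heap contains a prefix of the list. Each \op{Push}, \op{DecreaseKey}, or \op{Delete} is applied to the main heap, and also to the shadow heap if its element is already there. Let $w$ be the number of instructions that this takes, padded so that $w\ge5$. We then push the next $w$ elements of the list onto the shadow heap, or all remaining ones if there are fewer. If the shadow heap now contains every element, the current \emph{phase} ends: the shadow heap becomes the main heap, and we start a new empty shadow heap. All of this takes $O(w)$ time.

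Each heap receives its elements in their original order and always holds a subset of the true contents. So the working set size of $x$ within either heap is at most $W(x)$, and the bounds of Theorem~\ref{thm:main} still hold.

Consider a phase that begins with $n_0$ elements, and its first $p$ updates, none of which ends it. Let $w_1,\dots,w_p$ be their costs. They transfer $\sum_i w_i$ distinct elements, out of at most $n_0+p$. Hence $5p\le\sum_iw_i\le n_0+p$, which gives $p\le n_0/4$ and $\sum_iw_i\le5n_0/4$. In particular, $n+1$ changes by at most a constant factor during a phase. A heap is in use for at most two phases, so all working set sizes within it are $O(n+1)$. Every operation on it, including the last one of a phase, thus takes $O(1+\log(n+1))$ time. The total time spent on it, and therefore its size, is $O(n+1)$.

Finally, an element has two fields, used in alternate phases, that name a heap and point to the element's representation in it. Both are cleared when the element is deleted. A discarded heap is reachable only through these fields, which are all overwritten or cleared by the end of the next phase. So at most three heaps are reachable at any time, and we obtain:

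\begin{theorem}\label{thm:final}
There is a deterministic pointer machine heap that uses $O(n+1)$ space when it holds $n$ elements, and supports
\begin{itemize}
\item \op{MakeHeap}, \op{Push}, \op{Peek}, and \op{DecreaseKey} in worst-case $O(1)$ time, and
\item \op{Pop} and \op{Delete} in worst-case $O(1+\log\min\{W(x),n\})$ time, where $x$ is the removed element.
\end{itemize}
\end{theorem}

\end{document}
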